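\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,url,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\loginv}{loginv}
\DeclareMathOperator{\maxloginv}{maxloginv}

\begin{document}

\title[A short proof of logarithmic weighted resolution]{A short proof of
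logarithmic weighted resolution in characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove from scratch the logarithmic resolution theorem of Abramovich,
Belotto da Silva, Quek, Temkin and W{\l}odarczyk, with their invariant and their
center. Uniqueness, semicontinuity, functoriality and the drop of the invariant
all follow from one elementary statement about derivations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Resolution of singularities in characteristic 0}

A resolution algorithm has to choose a center, and a proof that it works has to
show that the choice was forced. This note follows a simple rule:
\begin{quote}
when a choice is forced, write down the equations that force it, and keep them.
\end{quote}
We apply the rule to the weighted form of the following theorem.

\begin{theorem}[Hironaka \cite{Hironaka}]
In characteristic zero, every variety is the target of a proper birational
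morphism from a smooth variety, whose exceptional locus is a simple normal
crossings divisor.
\end{theorem}

\subsection{Weighted resolution, with and without a divisor}

Abramovich, Temkin and W{\l}odarczyk \cite{ATW}, and independently McQuillan
\cite{McQuillan}, found that a single stack-theoretic weighted blow-up improves
the worst singularities of a variety. Simpler accounts were later given by Temkin
\cite{Temkin} and Brais \cite{Brais}. These algorithms do not make the
exceptional divisor normal crossings.

Quek \cite{Quek} incorporated the divisor, at the price of toroidal singularities
in the ambient space. W{\l}odarczyk \cite{W1} obtained a smooth ambient space and
a simple normal crossings divisor, using coefficient Rees algebras, and extended
this to quasi-excellent schemes in \cite{W2}. Abramovich, Belotto da Silva, Quek,
Temkin and W{\l}odarczyk \cite{ABQTW} gave another such algorithm, with an
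invariant $\loginv^*$ whose properties they deduce from \cite{ATW} and
\cite{Quek}. It is their theorem that we prove.

\subsection{Logarithmic weighted resolution}

Fix a field $k$ of characteristic zero. A \emph{pair} $(Y,D)$ is a smooth
Deligne--Mumford stack of finite type over $k$ with a simple normal crossings
divisor. A morphism of pairs $(\widetilde Y,\widetilde D)\to(Y,D)$ is
\emph{smooth} if it locally factors through an \'etale map to $Y\times\bA^m$,
with $\widetilde D$ the preimage of the union of $D\times\bA^m$ and some
coordinate hyperplanes of $\bA^m$. The main case is that of a smooth morphism
with $\widetilde D$ the preimage of $D$.

\begin{theorem}[Functorial logarithmic resolution, {\cite[Theorem 1.4.1]{ABQTW}}]
\label{Th:resolution}
Let $(Y,D)$ be a pair and $X\subset Y$ a nonempty closed substack of pure
codimension. There is an invariant $\loginv^*_p(X)$, for $p\in X$, with the
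following properties.
\begin{enumerate}
\item It is upper semicontinuous, is preserved by smooth morphisms of pairs, and
takes values in a well-ordered set $\Gamma$ depending only on $\dim Y$.
\item Its maximal locus $Z$ is the support of a weighted center $J^*$. This
center commutes with every smooth morphism of pairs whose image meets $Z$.
\item Let $Y'\to Y$ be the weighted blow-up of the reduced center associated to
$J^*$, and let $D'$ be the union of the exceptional divisor and the preimage of
$D$. Then $(Y',D')$ is a pair, and
$$\loginv^*_{p'}(X')<\loginv^*_p(X)$$
at each point $p'$ of the proper transform $X'$ lying over a point $p\in Z$.
\item After finitely many iterations, $X^{(n)}$ is smooth and transverse to
$D^{(n)}$. No center meets the locus where $X$ is already smooth and transverse
to $D$. In particular, if $X$ is generically reduced and meets $D$ properly, then
$X^{(n)}\to X$ is proper and birational.
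\end{enumerate}
\end{theorem}

Away from $Z$ the blow-up changes nothing, so by (3) the maximum of the invariant
drops. The accompanying principalization theorem is
Theorem~\ref{Th:principalization}.

\subsection{Resolution via certificates}

We define the invariant of an ideal $\cI$ as the largest type of a center
containing it. We build such a center $(u_1^{a_1},\dots,u_r^{a_r})$ one coordinate
at a time, and for each coordinate we record the reason its exponent cannot be
increased: a certain iterated derivative of an element of $\cI$ is a unit. We call
this record a \emph{certificate}.

Proposition~\ref{P:bound} says that wherever the certificate holds, a center
containing $\cI$ either has smaller type or equals
$(u_1^{a_1},\dots,u_r^{a_r})$. It does not assume that the $u_i$ vanish at the
point. Now a certificate is a finite list of identities and units. It therefore
holds at nearby points, after smooth pullback, and, once rescaled, on the whole
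degeneration to the weighted normal cone. These three observations give
semicontinuity, functoriality and the drop of the invariant.

\begin{remark}
The proof is contained in Sections~\ref{Sec:centers} and~\ref{Sec:blowup}. It
assumes standard facts on smooth morphisms and completions, and the construction
of a weighted blow-up. Section~\ref{Sec:comparison} serves only to check that the
invariant and center are those of \cite{ABQTW}.
\end{remark}

\subsection{Where the ideas come from}

The description of the center as the maximal admissible one is from \cite{ATW}.
The closest earlier arguments are those of Brais and W{\l}odarczyk. For
$D=\emptyset$, the construction in Proposition~\ref{P:existence}, which lowers
weights and differentiates along a critical monomial, is Brais's Method~1
\cite{Brais}. He also justifies it by estimating weights of derivatives, and he
anticipates logarithmic applications. Lemma~\ref{L:replace} is a version of
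W{\l}odarczyk's replacement lemma, and the idea of proving uniqueness by forcing
coordinates into a competing admissible center is his as well; see \cite{W1} and
\cite[Section 1.1 and Lemma 2.3]{W2}. So is the idea of proving the drop by
removing the vertex of the degeneration, a space also studied by Quek and Rydh
\cite{QR}. The rescaling of derivations is the computation behind Giraud's lemma,
for which see \cite[Section 2.5]{ABQTW}.

What we add is the certificate, its treatment of the divisor, and the observation
that transporting it makes all further inductions unnecessary.

\section{Centers and certificates}\label{Sec:centers}

Until Section~\ref{Sec:global}, $Y$ is a scheme. We fix an ideal
$\cI\subset\cO_Y$ and a point $p\in Y$, not necessarily closed, with local ring
$(\cO,\fm)$.

\subsection{Centers, types, and the invariant}

By \emph{coordinates} at $p$ we mean a regular system of parameters $(z_j)$ of
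$\cO$ which includes an equation for each component of $D$ through $p$. These
equations are called \emph{divisorial}, and the other coordinates \emph{free}.

\begin{definition}
A \emph{center} $J$ at $p$ is given by coordinates $z_j$ and rational weights
$w_j\ge0$. The monomial $z^\alpha$ has weight $\sum\alpha_jw_j$. For $d\in\QQ$, we
let $J_d\subset\cO$ be the ideal generated by the monomials of weight at least
$d$. The center is \emph{admissible} if $\cI_p\subset J_1$.
\end{definition}

A \emph{label} is one of the symbols $a$, $\omega$, $\omega+a$, where
$a\in\QQ_{>0}$. We order labels by regarding $\omega$ as infinitely large, and set
$$\wt(a)=\wt(\omega+a)=1/a,\qquad \wt(\omega)=0.$$
A coordinate of positive weight $1/a$ receives the label $a$ if it is free, and
$\omega+a$ if it is divisorial. Coordinates of weight zero do not affect the
ideals $J_d$ and receive no label. The label $\omega$ will be used only for
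derivations.

Number the labelled coordinates $z_1,\dots,z_r$ so that their labels satisfy
$\lambda_1\le\dots\le\lambda_r$. We write $J=(z_1^{a_1},\dots,z_r^{a_r})$, where
$a_i=1/w_i$, and call $\lambda=(\lambda_1,\dots,\lambda_r)$ the \emph{type} of
$J$. Types are compared lexicographically, after padding with a symbol $\infty$
larger than all labels. We identify centers having the same type and the same
ideals $J_d$.

\begin{definition}\label{D:invariant}
If $\cI_p\subset\fm$, then $\loginv^*_p(\cI)$ is the largest type of an admissible
center at $p$. Otherwise it is the symbol $(0)$, smaller than all types.
\end{definition}

That a largest type exists is part of Proposition~\ref{P:properties}.

\subsection{Derivatives and changes of coordinates}

All derivations are $k$-linear. A derivation $\delta$ of $\cO$ is
\emph{logarithmic} if $\delta y\in(y)$ for each divisorial coordinate $y$.

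\begin{definition}
Let $u_1,\dots,u_r\in\cO$ carry labels $\lambda_1,\dots,\lambda_r$, and let
$\kappa$ be a label. A derivation \emph{has level $\kappa$} for $u$ if it kills
every $u_l$ with $\lambda_l<\kappa$ and, in case $\kappa\le\omega$, is
logarithmic.
\end{definition}

\begin{lemma}\label{L:derive}
If $\delta$ has level $\kappa$ for the labelled coordinates of a center $J$, then
$\delta J_d\subset J_{d-\wt\kappa}$ for all $d$.
\end{lemma}

\begin{proof}
By the Leibniz rule it suffices to show $\delta z_j\in J_{w_j-\wt\kappa}$. This is
trivial if $w_j\le\wt\kappa$ or if $\lambda_j<\kappa$. Otherwise
$\lambda_j\ge\kappa$ and $\wt\lambda_j>\wt\kappa$, which forces
$\kappa\le\omega<\lambda_j$. Then $\delta$ is logarithmic and $z_j$ is divisorial,
so $\delta z_j\in(z_j)$.
\end{proof}

\begin{lemma}[Replacement]\label{L:replace}
Let $g\in J_d$ with $d>0$, and let $\delta$ be a derivation such that $\delta g$ is
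a unit. There is a coordinate $z_j$ of $J$ such that
\begin{enumerate}
\item $w_j\ge d$ and $\delta z_j$ is a unit;
\item if $w_j=d$ and $z_j$ is free, then replacing $z_j$ by $g$ gives coordinates
for the same center.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum e_\gamma z^\gamma$ with $e_\gamma\in\cO$, a finite sum over distinct
monomials of weight at least $d$. We have $\delta(e_\gamma z^\gamma)\in\fm$ unless
$z^\gamma$ is a coordinate $z_j$ and both $e_\gamma$ and $\delta z_j$ are units. So
such a term occurs, which gives (1). Collecting the monomials divisible by $z_j$,
we get $g=ez_j+h$, where $e$ is a unit and $h$ is an $\cO$-combination of monomials
of weight at least $d$ in the other coordinates. This equation and
$z_j=e^{-1}(g-h)$ give (2).
\end{proof}

\subsection{A certificate bounds the invariant}

\begin{definition}\label{D:certificate}
Let $u_1,\dots,u_r\in\cO$, \emph{not necessarily in $\fm$}, carry labels
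$\lambda_1\le\dots\le\lambda_r$ different from $\omega$. A \emph{certificate} for
$(u,\lambda)$ and $\cI$ at $p$ provides, for each $i$, an element $f\in\cI_p$ and
derivations $\delta_0,\dots,\delta_N$, of levels $\kappa_0=\lambda_i$ and
$\kappa_1,\dots,\kappa_N\le\lambda_i$ for $u$. The levels are taken from
$\{\lambda_1,\dots,\lambda_i,\omega\}$, and we require:
\begin{enumerate}[(a)]
\item $\wt\kappa_0+\dots+\wt\kappa_N=1$, and $\delta_0\delta_1\cdots\delta_Nf$ is a
unit;
\item $\delta_0$ kills $u_1,\dots,u_{i-1}$;
\item if $\lambda_i<\omega$, then $u_i=\delta_1\cdots\delta_Nf$;
\item if $\lambda_i>\omega$, then $\delta_0u_i=1$ and $u_i\delta_0$ is logarithmic.
\end{enumerate}
When a certificate exists we say that $(u,\lambda)$ is \emph{certified}.
\end{definition}

\begin{example}
Take $f=x^2+zy^3$ and $D=V(y)$. Then $u=(2x,y)$ with $\lambda=(2,\omega+3)$ is
certified for $(f)$ at every point of $\bA^3$, by
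$$\partial_xf=2x,\qquad\partial_x^2f=2,\qquad\partial_y^3\partial_zf=6.$$
Here $\partial_x,\partial_z,\partial_y$ have levels $2,\omega,\omega+3$.
\end{example}

The rest of the proof rests on the following statement.

\begin{proposition}\label{P:bound}
Let $(u,\lambda)$ be certified at $p$, and let $K$ be an admissible center at $p$
of type $\mu\ge\lambda$. Then $\mu=\lambda$, and $u_1,\dots,u_r$ can be taken as
the labelled coordinates of $K$. In particular, all the $u_i$ vanish at $p$.
\end{proposition}

\begin{proof}
Let $z_j$ be the coordinates of $K$. Let $i\le r$, and suppose we have arranged
that $\mu_l=\lambda_l$ and $z_l=u_l$ for $l<i$. We arrange the same for $l=i$.

Since $\mu_i\ge\lambda_i$, the coordinates of $K$ with label less than $\lambda_i$
are among $u_1,\dots,u_{i-1}$. Hence the derivations $\delta_\nu$ attached to $i$
have level $\kappa_\nu$ for $K$ as well. Lemma~\ref{L:derive} and (a) give
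$$g:=\delta_1\cdots\delta_Nf\in K_d,\qquad d=\wt\lambda_i.$$
As $\delta_0g$ is a unit, Lemma~\ref{L:replace} provides a coordinate $z_j$ of
weight at least $d$ with $\delta_0z_j$ a unit. By (b) we have $j\ge i$. If
$\lambda_i<\omega$, then $\delta_0$ is logarithmic, so $z_j$ is free. Whether or not
$\lambda_i<\omega$, the bound on the weight of $z_j$ therefore gives
$\mu_j\le\lambda_i$. But $\lambda_i\le\mu_i\le\mu_j$, so these three labels are
equal, and we may renumber so that $j=i$.

If $\lambda_i<\omega$, then $g=u_i$ by (c), and Lemma~\ref{L:replace} lets us
replace $z_i$ by $u_i$. If $\lambda_i>\omega$, then $z_i$ is divisorial, and (d)
gives $u_i\,\delta_0z_i\in(z_i)$. Thus $u_i=ez_i$, and $e$ is a unit because
$\delta_0u_i=1$. Again we may replace $z_i$ by $u_i$.

After $r$ steps we know that $\mu$ begins with $\lambda$. Since $\lambda$ is padded
with $\infty$ and $\mu\ge\lambda$, we get $\mu=\lambda$.
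\end{proof}

\subsection{Certificates exist}

Here we use the characteristic. Lifting a transcendence basis of the residue field
$k(p)$ gives a field $k\subset F\subset\cO$ over which $k(p)$ is finite and
separable. For any coordinates, the $dz_j$ are then a basis of $\Omega_{\cO/F}$,
and the dual derivations $\partial_j$ extend to the usual partial derivatives on
$\widehat\cO=k(p)[[z]]$. Thus $z^\alpha$ occurs in the expansion of $f$ if and only
if $\partial^\alpha f$ is a unit. A center is admissible if and only if all
monomials occurring in elements of $\cI_p$ have weight at least $1$. Among these
monomials it suffices to test the finitely many that are minimal for divisibility.
Note also that $z_j\partial_j$ is logarithmic, and so is $\partial_j$ if $z_j$ is
free.

\begin{proposition}\label{P:existence}
If $\cI_p\subset\fm$, there is an admissible center at $p$ whose labelled
coordinates are certified.
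\end{proposition}

\begin{proof}
Start with any coordinates, all of weight $1$. This center is admissible. We modify
it in two rounds, treating first the free and then the divisorial coordinates, and
we \emph{fix} coordinates $u_1,u_2,\dots$, with their weights, one at a time. Call a
coordinate \emph{active} if it is of the kind being treated and is not yet fixed.
The active coordinates will always have a common weight.

Suppose $u_1,\dots,u_{i-1}$ are fixed. Lower the common weight of the active
coordinates to the least $t\ge0$ for which the center remains admissible. If $t=0$,
or if no coordinate is active, the round ends. Otherwise some monomial $z^\alpha$,
occurring in some $f\in\cI_p$, has weight exactly $1$ and involves an active
coordinate $z_j$. In particular $t$ is rational. Write $\partial^\alpha$ as a
product $\delta_0\delta_1\cdots\delta_N$ of partial derivatives, with
$\delta_0=\partial_j$. Then $g=\delta_1\cdots\delta_Nf$ lies in $J_t$, and
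$\partial_jg$ is a unit. In the first round, replace $z_j$ by $u_i:=g$. By
Lemma~\ref{L:replace} this does not change the center, since $\partial_j$ kills the
other coordinates. In the second round, put $u_i:=z_j$. Fix $u_i$, let $\lambda_i$
be its label, and repeat.

At the end, the $u_i$ are exactly the coordinates of positive weight. Their labels
are nondecreasing, because $t$ never increases within a round. We check that the
data of step $i$ are as in Definition~\ref{D:certificate}. In the first round
$z^\alpha$ involves no divisorial coordinate, as these still have weight $1$. So a
coordinate $z_l$ dividing $z^\alpha$ is fixed, or active, or else is a free
coordinate of weight zero and we are in the second round. Let $\kappa$ be its label
in the first two cases, and $\omega$ in the third. Then $\kappa\le\lambda_i$, and
$\wt\kappa$ is the weight of $z_l$. Any $u_m$ with $\lambda_m<\kappa$ is an already
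fixed coordinate other than $z_l$, and $z_l$ is free if $\kappa\le\omega$. Hence
$\partial_l$ has level $\kappa$. Conditions (a)--(d) now hold by construction.
\end{proof}

\subsection{The invariant and the blow-up center}

By (a), the exponents of a certified center satisfy, for each $i$, a relation
\begin{equation}\label{E:relation}
\frac{n_1}{a_1}+\dots+\frac{n_i}{a_i}=1,\qquad n_l\in\ZZ_{\ge0},\quad n_i>0.
\end{equation}
Let $\Gamma$ consist of $(0)$ and the types of length at most $\dim Y$ with this
property. Given $a_1,\dots,a_{i-1}$, there are finitely many choices of
$n_1,\dots,n_{i-1}$, so $a_i$ lies in a finite union of increasing arithmetic
progressions. A nonincreasing sequence in $\Gamma$ therefore stabilizes entry by
entry, and $\Gamma$ is well ordered.

Let $(u_1^{a_1},\dots,u_r^{a_r})$, of type $\lambda$, be given by
Proposition~\ref{P:existence}. Choose an affine neighborhood $U$ of $p$ so small
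that
\begin{itemize}
\item the coordinates at $p$ are among the components of an \'etale map from $U$
to an affine space, and the product of the divisorial ones defines $D\cap U$;
\item $\cI|_U$ lies in the ideal generated by the monomials in $u$ of weight at
least $1$;
\item the functions and derivations in the certificate are defined on $U$, and form
a certificate at every point of $U$.
\end{itemize}
This is possible because only finitely many identities and units are involved. We
call $U$ a \emph{certified chart}.

\begin{proposition}\label{P:properties}
Let $p\in V(\cI)$, with $u$, $\lambda$ and $U$ as above.
\begin{enumerate}
\item The center $J_{\cI,p}:=(u_1^{a_1},\dots,u_r^{a_r})$ is the unique admissible
center of largest type. Thus $\loginv^*_p(\cI)=\lambda\in\Gamma$.
\item For $q\in U$ we have $\loginv^*_q(\cI)\le\lambda$. Equality holds exactly on
$V(u_1,\dots,u_r)$, and there $J_{\cI,q}=(u_1^{a_1},\dots,u_r^{a_r})$. In particular
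the invariant is upper semicontinuous.
\item Both $\loginv^*_p(\cI)$ and $J_{\cI,p}$ commute with smooth morphisms of
pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point $q\in V(u_1,\dots,u_r)$, the $u_i$ define an admissible center of type
$\lambda$. So (1) and (2) follow from Proposition~\ref{P:bound}, applied at each
point of $U$.

For (3), the pullback of $J_{\cI,p}$ is an admissible center of type $\lambda$. A
derivation on $Y$ extends to $Y\times\bA^m$ by killing the new coordinates, and
then lifts along any \'etale map. Logarithmic derivations remain logarithmic. So
the certificate pulls back, and Proposition~\ref{P:bound} applies again.
\end{proof}

\subsubsection{The global center}\label{Sec:global}
By (3), the invariant is defined on any pair $(Y,D)$ by means of \'etale charts.
Assume $\cI\ne\cO_Y$. By (2) and quasi-compactness, the invariant attains a maximum
$\lambda=\maxloginv^*(\cI)$, on a closed set $Z$. On an \'etale chart, let $J^*_d$
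be the ideal with stalk $(J_{\cI,p})_d$ at the points $p$ over $Z$, and with unit
stalk elsewhere. By (2) this is a coherent ideal: on a certified chart around a
point over $Z$ it is generated by the monomials in $u$ of weight at least $d$. By
(3) these ideals descend to $Y$, and commute with smooth morphisms of pairs whose
image meets $Z$. They constitute the \emph{weighted center} $J^*$, with support
$Z$.

\section{Principalization and resolution via smooth weighted blow-ups}
\label{Sec:blowup}

\subsection{The weighted blow-up}\label{Sec:construction}

We recall the construction from \cite{ATW,QR,W1}. Let $\ell$ be the least common
denominator of the weights $w_i$ of $J^*$, and put $m_i=\ell w_i$. By
\eqref{E:relation} a common divisor of the $m_i$ divides $\ell$, so they are
coprime. They are the weights of the \emph{reduced center}. Set
$$\cA=\bigoplus_{d\in\ZZ}J^*_{d/\ell}\,s^{-d}\subset\cO_Y[s^{\pm1}],
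\qquad B=\Spec_Y\cA.$$
The \emph{vertex} of $B$ is the zero locus of the summands with $d>0$. Let $B_+$ be
its complement. The weighted blow-up is $Y'=[B_+/\GG_m]$, with exceptional divisor
$E$ defined by $s$. It is proper over $Y$ and is an isomorphism over
$Y\smallsetminus Z$.

Over a certified chart $U$ around a point of $Z$ we have
$$\cA=\cO_U[s,u_1',\dots,u_r'],\qquad u_i'=s^{-m_i}u_i,$$
and the vertex is $V(u_1',\dots,u_r')$. The functions $s,u_1',\dots,u_r'$ and the
remaining coordinates of $U$ are \'etale coordinates on $B_U=B\times_YU$. This is
clear when $U$ is an affine space, and follows in general by \'etale base change.
Let $D_B$ be the union of $V(s)$ and the preimage of $D$. It is defined by the
product of $s$, the divisorial $u_i'$, and the remaining divisorial coordinates.
Hence $(B,D_B)$ is a pair. The stabilizers of $\GG_m$ on $B_+$ are finite, since
the $u'_i$ have nonzero degrees. So $(Y',D')$ is a pair too, and $B_+\to Y'$ is a
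smooth surjective morphism of pairs.

By admissibility, $\cI'=s^{-\ell}\cI\cA$ is a homogeneous ideal of $\cA$. It
descends to the \emph{weak transform} on $Y'$, also written $\cI'$, which satisfies
$\cI\cO_{Y'}=\cI_E^\ell\,\cI'$.

\subsection{The invariant drops}

\begin{theorem}[Functorial logarithmic principalization,
{\cite[Theorem 4.2.1]{ABQTW}}]\label{Th:principalization}
Let $\cI\ne\cO_Y$. At every point $p'\in Y'$ we have
$$\loginv^*_{p'}(\cI')<\maxloginv^*(\cI).$$
If $\cI$ is nonzero on each component of $Y$, then finitely many iterations make
its total transform an invertible monomial ideal on a pair $(Y^{(n)},D^{(n)})$.
\end{theorem}

The reason is that the certificate survives on $B$.

\begin{proposition}\label{P:on-B}
For a certified chart $U$ around a point of $Z$, the sequence $(u',\lambda)$ is
certified for $\cI'$ at every point of $(B_U,D_B)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:principalization}, assuming
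Proposition \ref{P:on-B}]
Over $Y\smallsetminus Z$ nothing changes. At a point of $B_U$ off the vertex some
$u_i'$ is a unit, so by Proposition~\ref{P:bound} the invariant of $\cI'$ there is
less than $\lambda$. By Proposition~\ref{P:properties}(3) the same holds on $Y'$.
Since $\Gamma$ is well ordered, the iteration reaches $\cI^{(n)}=(1)$. The total
transform is then a product of pullbacks of the ideals of exceptional divisors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:on-B}]
Let $\delta$ be a derivation in the certificate, of level $\kappa$. Extend it to
$\cO_U[s^{\pm1}]$ by $\delta s=0$, and put
$$\delta'=s^{\ell\wt\kappa}\,\delta.$$
The exponent is a nonnegative integer. By Lemma~\ref{L:derive}, applied at the
points of $V(u_1,\dots,u_r)$, the derivation $\delta'$ preserves $\cA$. It kills
$u_l'$ whenever $\delta$ kills $u_l$.

Apart from $s$, the coordinates defining $D_B$ have the form $y'=s^{-m}y$ with $y$
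divisorial on $U$. For a logarithmic derivation $\theta$ on $U$, extended by
$\theta s=0$, we have $\theta(y')/y'=\theta(y)/y\in\cO_U$. So $\delta'$ is
logarithmic if $\delta$ is, and therefore $\delta'$ has level $\kappa$ for $u'$.

Now take the data $f,\delta_0,\dots,\delta_N$ attached to $i$, and put
$f'=s^{-\ell}f\in\cI'$. Since $\sum\wt\kappa_\nu=1$ and $\ell\wt\kappa_0=m_i$, we get
$$\delta_0'\delta_1'\cdots\delta_N'f'=\delta_0\delta_1\cdots\delta_Nf,\qquad
\delta_1'\cdots\delta_N'f'=s^{-m_i}\delta_1\cdots\delta_Nf,$$
$$\delta_0'u_i'=\delta_0u_i,\qquad u_i'\delta_0'=u_i\delta_0.$$
Thus (a)--(d) hold on $B_U$.
\end{proof}

\subsection{Embedded resolution}

\begin{proof}[Proof of Theorem \ref{Th:resolution}]
Let $\cI$ be the ideal of $X$, and put $\loginv^*_p(X)=\loginv^*_p(\cI)$. Parts (1)
and (2) were proved in Section~\ref{Sec:centers}, and $(Y',D')$ is a pair by
Section~\ref{Sec:construction}. The ideal of $X'$ contains $\cI'$, and by
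Definition~\ref{D:invariant} enlarging an ideal cannot increase its invariant. So
(3) follows from Theorem~\ref{Th:principalization}.

For (4), let $c$ be the codimension of $X$, and let $\mathbf 1=(1,\dots,1)$ have
length $c$. If $X$ is smooth and transverse to $D$ at $p$, then $\cI_p$ is generated
by $c$ free coordinates. These are certified with labels $1$, taking $N=0$, so the
invariant is $\mathbf 1$. Conversely, suppose that $p\in X$ has invariant
$\lambda\le\mathbf 1$. By \eqref{E:relation} every $\lambda_i$ is at least $1$, so
$\lambda_1=\dots=\lambda_c=1$. For $i\le c$, condition (a) forces $N=0$, and then
$u_i\in\cI_p$ by (c). Thus $\cI_p$, which has height $c$, contains the prime
$(u_1,\dots,u_c)$ of height $c$. The two are equal, so $X$ is smooth and transverse
to $D$ at $p$.

We now blow up for as long as the invariant exceeds $\mathbf 1$ somewhere. The
proper transforms keep pure codimension $c$, and the centers avoid the points of
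invariant $\mathbf 1$. By (3) the maximum decreases in the well-ordered set
$\Gamma$, so the process stops.
\end{proof}

\begin{remark}[Re-embedding]
Embed $Y$ in $Y\times\bA^1$ as $V(t)$, with divisor $D\times\bA^1$. Then
$(t,u_1,\dots,u_r)$ is certified for $(t)+\cI$ with labels $(1,\lambda)$: use $f=t$
and $\delta_0=\partial_t$ for the first entry, and the old data for the others. So
the invariant becomes $(1,\lambda)$ and the center becomes $(t,J^*)$. The old $B$ is
the hypersurface $t'=0$ in the new one, and $X'$ is unchanged.
\end{remark}

\section{Comparison with the recursive invariant}\label{Sec:comparison}

\subsection{The recursion}

We recall the definition in \cite[Sections 3.2 and 4.1]{ABQTW}, at a point
$p\in V(\cI)$. The zero ideal has the empty invariant and center. For $\cI\ne0$,
let $\cD^{\le j}\cI$ be the ideal generated by the logarithmic derivatives of order
at most $j$ of elements of $\cI$. There are two cases.

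\emph{Finite order.} There is a least $a$ with $\cD^{\le a}\cI=(1)$. Choose
$x\in\cD^{\le a-1}\cI$ having a unit logarithmic derivative, and put $H=V(x)$. Let
$C$ be the sum of the products $\prod_{i=1}^a(\cD^{\le a-i}\cI)^{b_i}$ with
$\sum ib_i\ge a!$. Take the center of $C|_H$, divide its exponents by $(a-1)!$, lift
its coordinates, and adjoin $x^a$.

\emph{Infinite order.} There is no such $a$; equivalently, $\cI$ lies in the ideal
generated by the divisorial coordinates $y_j$. Let $\cQ$ be the monomial saturation
of $\cI$, the smallest ideal containing it that is generated by monomials in the
$y_j$. Take the center which the recursion assigns to $\cQ$ when $D$ is replaced by
$\emptyset$.

The invariant is the list of exponents, with $\omega$ added to those coming from
the second case.

\subsection{The two definitions agree}

\begin{proposition}
The recursion produces the center $J=J_{\cI,p}$ of Proposition~\ref{P:properties}
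and its type $\lambda$.
\end{proposition}

\begin{proof}
We use induction on $\dim\cO$. The case $\cI=0$ is clear.

Suppose the order is finite. Then $\lambda_1<\omega$ by admissibility, and every
logarithmic derivation has level $\lambda_1$. Lemma~\ref{L:derive} gives
$\cD^{\le j}\cI\subset J_{1-j/\lambda_1}$, so $a\ge\lambda_1$. Condition (a) for
$i=1$ gives $a\le\lambda_1$. Hence $x\in J_{1/a}$ and $C\subset J_{(a-1)!}$, and by
Lemma~\ref{L:replace} we may take $x$ as the first coordinate of $J$. The
restriction of $J$ to $H$, with exponents multiplied by $(a-1)!$, is admissible for
$C|_H$. By induction the recursion uses the admissible center of largest type for
$C|_H$, so the center $K$ it produces has type at least $\lambda$.

It remains to see that $K$ is admissible, for then $K=J$. Work in the coordinates
of $K$. For $f\in\cI$ and $j<a$ we have $(\partial_x^jf)^{a!/(a-j)}\in C$. The least
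weight of a monomial in a power series is additive under products, so all monomials
of $\partial_x^jf|_H$ have weight at least $(a-j)/a$. Expanding $f$ in powers of $x$
gives $f\in K_1$.

Suppose the order is infinite. The center $(y_1,y_2,\dots)$ is admissible, so
$\lambda_1>\omega$ and $J$ involves only the $y_j$. Such a center is admissible for
$\cI$ if and only if it is admissible for $\cQ$. Thus $J$ is the unique center of
largest type among the $\cQ$-admissible centers in the $y_j$. By the first case,
the recursion for $\cQ$ with empty divisor gives the center of
Proposition~\ref{P:existence}. In that construction we may start from coordinates
containing the $y_j$, and always take for $f$ a minimal monomial generator of
$\cQ$. Each $g$ is then a scalar multiple of some $y_j$. So this center also
involves only the $y_j$, and by maximality it is $J$.
\end{proof}

\begin{remark}
The proofs in \cite{ATW,Quek,ABQTW,Temkin,W1} restrict a coefficient ideal or
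algebra to a hypersurface of maximal contact, and must then follow it through the
blow-up. The proof in \cite{Brais} avoids coefficient ideals, but it has no divisor,
and it treats globalization and the normal cone in separate steps. In
Sections~\ref{Sec:centers} and~\ref{Sec:blowup} there are no coefficient ideals,
restrictions to hypersurfaces, integral closures or toroidal structures. What
remains of maximal contact is condition (c), and the only comparison of two centers
is Proposition~\ref{P:bound}.
\end{remark}

\begin{thebibliography}{ABQTW25}

\bibitem[ABQTW25]{ABQTW}
Dan Abramovich, Andr\'e Belotto da Silva, Ming Hao Quek, Michael Temkin, and
Jaros{\l}aw W{\l}odarczyk, \emph{Logarithmic resolution of singularities in
characteristic 0 using weighted blow-ups}, arXiv:2503.13341.

\bibitem[ATW24]{ATW}
Dan Abramovich, Michael Temkin, and Jaros{\l}aw W{\l}odarczyk, \emph{Functorial
embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18}
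(2024), no.~8, 1557--1587.

\bibitem[Bra25]{Brais}
Maxim Jean-Louis Brais, \emph{Streamlining resolution of singularities with
weighted blow-ups}, arXiv:2512.01859.

\bibitem[Hir64]{Hironaka}
Heisuke Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964),
109--203, 205--326.

\bibitem[McQ20]{McQuillan}
Michael McQuillan, \emph{Very functorial, very fast, and very easy resolution of
singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

\bibitem[QR22]{QR}
Ming Hao Quek and David Rydh, \emph{Weighted blow-ups}, draft, 2022,
\url{https://people.kth.se/~dary/weighted-blowups20220329.pdf}.

\bibitem[Que22]{Quek}
Ming Hao Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups},
Algebr. Geom. \textbf{9} (2022), no.~3, 311--363.

\bibitem[Tem25]{Temkin}
Michael Temkin, \emph{Dream resolution and principalization I: enough derivations},
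arXiv:2503.18205.

\bibitem[W{\l}o22]{W1}
Jaros{\l}aw W{\l}odarczyk, \emph{Functorial resolution by torus actions},
arXiv:2203.03090.

\bibitem[W{\l}o26]{W2}
Jaros{\l}aw W{\l}odarczyk, \emph{Functorial simple normal crossings resolution of
quasi-excellent schemes in characteristic zero}, arXiv:2612.45015.

\end{thebibliography}

\end{document}
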